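\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\F{\mathcal F}\def\H{\mathcal H}\def\O{\mathcal O}
\def\g{\mathfrak g}\def\Pu{\mathbb P^1}
\def\PSL{\mathrm{PSL}(2,\mathbb C)}\def\Aff{\mathrm{Aff}(\mathbb C)}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Transverse structures on K\"ahler manifolds]
{Transversely affine and transversely projective foliations on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify singular transversely affine, and more generally transversely projective, foliations of codimension one on arbitrary compact K\"ahler manifolds. The classification comes from structure theorems for rank two flat meromorphic connections and for rank two representations of quasi-K\"ahler groups.
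\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

This paper is about codimension one holomorphic foliations which carry a transverse affine or projective structure with poles along a divisor, in the sense of Sc\'ardua \cite{Sca}. The definitions are recalled in Section \ref{S:def}.

Cousin and Pereira \cite{CP} described the transversely affine foliations on projective manifolds with $h^1(X,\C)=0$. They left open whether this hypothesis is needed, and suggested that the description should also hold on compact K\"ahler manifolds. Loray, Pereira and Touzet \cite[Theorem D]{LPT} then removed the hypothesis on $h^1$ and covered all transversely projective foliations, still on projective manifolds. To our knowledge this is the strongest result available. Our main theorem extends it to every compact K\"ahler manifold.

\begin{THM}\label{A}
Let $\F$ be a singular transversely projective foliation of codimension one on a compact K\"ahler manifold $X$. Then one or more of the following holds.
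\begin{enumerate}
\item There is a generically finite Galois morphism $p:Y\to X$ such that $p^*\F$ is defined by a closed meromorphic $1$-form.
\item $\F$ is the pull-back, by a meromorphic map, of a Riccati foliation $\mathcal R$ on a ruled projective surface.
\item $\F$ is the pull-back, by a meromorphic map, of a tautological Riccati foliation over a polydisk Shimura modular orbifold.
\end{enumerate}
If $\F$ is transversely affine, then {\rm(1)} holds with a cyclic Galois group, or {\rm(2)} holds with $\mathcal R$ transversely affine.
\end{THM}

The last sentence confirms the expectation of \cite{CP}, with no assumption on the topology of $X$. The statement is bimeromorphically invariant, so it holds in Fujiki's class $\mathcal C$. It is false for general compact complex manifolds, as the foliations on Inoue surfaces show (see \cite{CP}).

One consequence is that, closed forms apart, non-algebraic K\"ahler manifolds provide no new examples.

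\begin{COR}\label{B}
In the setting of Theorem \ref{A}, either assertion {\rm(1)} holds, or $\F$ is the pull-back of a foliation on the algebraic reduction of $X$. If $X$ has algebraic dimension at most one, then {\rm(1)} holds.
\end{COR}

Theorem \ref{A} follows from a statement on Riccati foliations, that is, on rank two flat meromorphic connections considered projectively.

\begin{THM}\label{C}
Let $(P,\H)$ be a Riccati foliation over a compact K\"ahler manifold $X$. Then one or more of the following holds.
\begin{enumerate}
\item After pull-back by a generically finite Galois morphism, $\H$ has a nonzero meromorphic infinitesimal symmetry tangent to the fibers of $P$. In particular this pull-back is defined by a closed meromorphic $1$-form.
\item $(P,\H)$ factors through a curve.
\item $\H$ is regular, and it is the pull-back of a tautological Riccati foliation over a polydisk Shimura modular orbifold by a meromorphic map which is an isomorphism on general fibers.
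\end{enumerate}
\end{THM}

The regular case rests on the next result.

\begin{THM}\label{D}
Let $U$ be the complement of a divisor in a compact K\"ahler manifold, and let $\rho:\pi_1(U)\to\PSL$ be a representation whose image is not virtually abelian. Then either $\rho$ factors through a curve, or $\rho$ is Zariski dense and is the pull-back of a tautological representation by a nonconstant holomorphic map from $U$ to a polydisk Shimura modular orbifold.
\end{THM}

For quasi-projective $U$, Theorem \ref{D} is \cite[Corollary B]{LPT}, whose main case is due to Corlette and Simpson \cite{CS}. For compact $U$ it is also known: see \cite{Cam,Del08} and the introduction of \cite{DP}.

The proofs in \cite{CP,LPT} use algebraicity through hyperplane sections, through Kawamata coverings, and through the results on representations that they quote. We do without these tools, but we borrow several ideas. Multiplying boundary divisors by finite coverings in order to find a fibration is the method of \cite{LPT}. Our criteria for fibrations are variants of those of Totaro \cite{Tot} and Neeman \cite{Nee}, proved with pluriharmonic functions in the spirit of \cite{Per06,Per22}. For quasi-unipotent representations we follow the plan of \cite{CS}, which builds on \cite{GS,JZ,Sim92}. Proposition \ref{P:lef} is a version of Simpson's Lefschetz theorem \cite{Sim93}; for quasi-projective versions see \cite[Theorem 5.11]{CS} and \cite{Liu}.

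The main novelty in the argument is the treatment of irregular singularities in Section \ref{S:irr}. It works directly in every dimension, by counting the connected components of the region where the exponential factors have a given growth.

\tableofcontents

\section{Transverse structures}\label{S:def}

All manifolds are connected. The theorems are immediate for curves, so we assume $n=\dim X\ge2$.

\subsection{Definitions}
A {\bf Riccati foliation} over $X$ is a $\Pu$-bundle $P\to X$ with a codimension one foliation $\H$ transverse to the general fiber. Locally $\H$ is given by $dz+\alpha+\beta z+\gamma z^2$, where $\alpha,\beta,\gamma$ are meromorphic $1$-forms on $X$. Outside a divisor $D$ containing the poles, $\H$ is a flat structure on $P$. Its monodromy is denoted by $\rho:\pi_1(X-D)\to\PSL$.

The vector fields on the fibers of $P$ form a bundle $\g$ of Lie algebras isomorphic to $\mathfrak{sl}_2$. The foliation $\H$ induces on $\g$ a flat meromorphic connection $\nabla$ compatible with the bracket. Its flat sections are the vertical infinitesimal symmetries of $\H$, and its monodromy is $\Ad\rho$. Points of a fiber of $P$ correspond to Borel subalgebras of the fiber of $\g$.

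We call $\H$ {\bf regular} along a component of $D$ if the flat sections of $\g$ have moderate growth at its general point, and regular if this holds for all components. We use the standard facts of \cite[Chapter II]{Del70}. Regularity is preserved by pull-back. Single-valued flat sections of a regular connection, and in particular flat morphisms between regular connections, are meromorphic.

A foliation $\F$ on $X$ is {\bf transversely projective} if $\F=\sigma^*\H$, where $(P,\H)$ is a Riccati foliation and $\sigma$ is a meromorphic section generically transverse to $\H$. It is {\bf transversely affine} if its normal bundle $N\F$ has a flat meromorphic connection for which the twisted $1$-form $\omega$ defining $\F$ is closed. In that case let $\eta$ be the local connection form. As in \cite[Section 2]{CP}, the equation $dz+\omega+z\eta=0$ defines a Riccati foliation on $\mathbb P(N\F\oplus\O_X)$. It induces $\F$ on the section $z=0$ and leaves the section $z=\infty$ invariant.

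\subsection{Models and coverings}
We freely enlarge $D$ and blow up $X$. Thus $D=\sum D_i$ will be a simple normal crossing divisor in a compact K\"ahler manifold. We write $U=X-D$, $\widetilde U$ for its universal covering, and $\gamma_i$ for a meridian of $D_i$.

By the theorems of Grauert--Remmert and Hironaka, a finite unramified covering $U'\to U$ extends to a generically finite morphism $X'\to X$, where $X'$ is compact K\"ahler and $D'=X'-U'$ has simple normal crossings. For a Galois covering this can be done equivariantly. We put $\Gamma=\rho(\pi_1(U))$. A finite index normal subgroup $\Gamma'\subset\Gamma$ determines such a covering.

\begin{lemma}\label{L:group}
Let $\Gamma\subset\PSL$ be finitely generated.
\begin{enumerate}
\item Given a finite subset of $\Pu$, there is a finite index normal subgroup $\Gamma'$ such that its points lie in distinct $\Gamma'$-orbits.
\item If $\Gamma$ is not virtually abelian, its Zariski closure is $\PSL$ or a conjugate of $\Aff$. In this case a nontrivial normal subgroup of $\Gamma$ is infinite and preserves no pair of points of $\Pu$.
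\end{enumerate}
\end{lemma}
\begin{proof}
(1) This is Malcev's argument. Choose a coordinate in which the points are finite. Take a finitely generated ring containing the points, the inverses of their differences, and the entries of lifts to $\mathrm{SL}_2$ of generators of $\Gamma$. Reduce modulo a maximal ideal, and let $\Gamma'$ be the kernel of the action on the finite projective line.

(2) The other algebraic subgroups of $\PSL$ are virtually abelian. A nontrivial normal algebraic subgroup of $\PSL$ or $\Aff$ contains a nontrivial unipotent element, which preserves no pair.
\end{proof}

\subsection{Factorization through curves}
A {\bf fibration} is a holomorphic map $f:X\to C$ onto a compact curve, with connected fibers. Over the complement $C^\circ$ of a finite set, it is a locally trivial fibration of the pair $(X,D)$. Let $F$ be a general fiber and $F^\circ=F-D$. The image $N_f$ of $\pi_1(F^\circ)$ in $\pi_1(U)$ is a finitely generated normal subgroup.

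We say that $\rho$ {\bf factors through a curve} if $\rho(N_f)=1$ for a fibration $f$ of some modification of $X$. This property is unaffected by shrinking $U$.

\begin{lemma}\label{L:cover}
Suppose that $\Gamma$ is not virtually abelian. If the pull-back of $\rho$ to a finite Galois covering $U'\to U$ factors through a curve, then so does $\rho$.
\end{lemma}
\begin{proof}
Let $f':X'\to C'$ be such a fibration. It is unique. Indeed, the general fiber of a second one would dominate $C'$, so its fundamental group would have finite index image in $\pi_1(C'^\circ)$, and $\Gamma$ would be finite. Hence the deck group $G$ acts on $C'$, and $f'$ induces a meromorphic map $f:X\dashrightarrow C'/G$ with connected general fiber. The normal subgroup $\rho(N_f)$ is finite, so it is trivial by Lemma \ref{L:group}.
\end{proof}

A Riccati foliation {\bf factors through a curve} if, in some bimeromorphic trivialization of $P$, it is the pull-back of a Riccati foliation on $C\times\Pu$ by a meromorphic map $X\dashrightarrow C$.

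\begin{prop}\label{P:descent}
Let $f:X\to C$ be a fibration with $\rho(N_f)=1$. If $\H$ is regular along the components of $D$ which dominate $C$, then $(P,\H)$ factors through $C$.
\end{prop}
\begin{proof}
Fix a nonconstant $t\in\C(C)$, seen as a function on $X$. Let $V$ be the set of meromorphic sections $s$ of $\g$ with $\nabla s\wedge dt=0$. It is a Lie algebra over $\C(C)$. For $s\in V$ we have $\nabla s=s'dt$, and $s'\in V$ by flatness.

Over a small disc in $C^\circ$, the flat sections of $\g$ are single-valued and have moderate growth. So they are sections of $\g(mD)$ for some $m$. For a suitable divisor $D_1$, the map $s\mapsto\nabla s\wedge dt$ is an $\O_C$-linear map $f_*\g(mD)\to f_*(\g\otimes\Omega^2_X(D_1))$ between coherent sheaves. Its kernel is a vector bundle on $C$, hence has a meromorphic frame. By what we saw over the disc, $V$ therefore contains a meromorphic frame $s_1,s_2,s_3$ of $\g$.

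If $\sum a_is_i\in V$ then $da_i\wedge dt=0$, so $a_i\in\C(C)$. Thus $V$ is a form of $\mathfrak{sl}_2$ over $\C(C)$, and it is split by Tsen's theorem. A standard basis of $V$ trivializes $P$ bimeromorphically. In this basis $\nabla=d+\mathrm{ad}(M)\,dt$ with $M\in\mathfrak{sl}_2(\C(C))$.
\end{proof}

\subsection{Polydisk Shimura modular orbifolds}\label{S:shimura}
Let $k$ be a totally real number field and $G$ a $k$-form of $\mathrm{PGL}_2$ which is noncompact at $d\geq1$ real places. Let $\Lambda\subset G(k)$ be an arithmetic subgroup contained in $\mathrm{PSL}(2,\R)$ at these places. It acts on $\mathbb H^d$, where $\mathbb H$ is the upper half-plane. We call $\Lambda\backslash\mathbb H^d$ a {\bf polydisk Shimura modular orbifold}. Up to commensurability these are the orbifolds of \cite{CS,LPT}. Each embedding of $k$ gives a {\bf tautological representation} $\Lambda\to\PSL$.

Let $\Lambda'\subset\Lambda$ be a torsion-free normal subgroup of finite index. The manifold $\Lambda'\backslash\mathbb H^d$ is quasi-projective \cite{BB}. The flat bundle $\Lambda'\backslash(\mathbb H^d\times\Pu)$ has a unique algebraic structure making its Riccati foliation regular \cite{Del70}. The quotient by $\Lambda/\Lambda'$ gives a foliation $\H_\Lambda$ on a projective model $P_\Lambda$ of $\Lambda\backslash(\mathbb H^d\times\Pu)$. This is the {\bf tautological Riccati foliation}.

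\section{Existence of fibrations}

Fix a K\"ahler form $\kappa$ and put $(A\cdot B)=\int_Xc_1(A)c_1(B)\kappa^{n-2}$. Let $I\ne0$ be an effective $\R$-divisor with support $|I|\subset D$. We call $I$ {\bf semipositive} if $(I\cdot D_i)\ge0$ for every component $D_i$ of $I$, and {\bf isotropic} if all these numbers vanish. Fibers are considered as sets.

\subsection{Divisors which are fibers}

\begin{lemma}\label{L:ML}
Let $K\subset X$ be compact and connected. If $K$ is the zero set of a holomorphic function $g$ defined near $K$, then $K$ is a fiber of a fibration.
\end{lemma}
\begin{proof}
The functions $g^{-1},g^{-2},\dots$ give linearly independent sections of $\O_X(*K)/\O_X$, while $H^1(X,\O_X)$ is finite dimensional. So for some nonconstant polynomial $Q$ there is a meromorphic function $\varphi$, holomorphic off $K$, with the same polar part as $Q(1/g)$. It is a morphism to $\Pu$ with $\varphi^{-1}(\infty)=K$. Take its Stein factorization.
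\end{proof}

\begin{lemma}\label{L:ph}
Let $I$ be isotropic with connected support.
\begin{enumerate}
\item If $|I|$ is contained in a fiber of a fibration, it is the whole fiber.
\item If there is a nonconstant pluriharmonic function on a connected neighborhood of $|I|$, then $|I|$ is a fiber of a fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g\not\equiv0$ be holomorphic near $|I|$ and vanish on it. Write $\mathrm{div}\,g=A+B$, where $A$ is supported on $|I|$ and $B$ has no component in $|I|$. Since $\O(A+B)$ is trivial and $(I\cdot A)=0$, we get $\int_Ic_1(B)\kappa^{n-2}=0$. Hence $B$ does not meet $|I|$. This proves (1).

A real pluriharmonic function $h$ near $|I|$ is constant on $|I|$, say zero. Near each point of $|I|$ it is the real part of a unique holomorphic function vanishing on $|I|$. These functions glue to a function $g$ as above, and Lemma \ref{L:ML} proves (2).
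\end{proof}

\begin{lemma}\label{L:three}
If $I$ is semipositive and $|I|$ has at least three connected components, then they are fibers of a fibration.
\end{lemma}
\begin{proof}
Write $I=\sum I_j$ according to the connected components. We have $(I_j\cdot I_j)\geq0$, and $(I_j\cdot I_k)=0$ for $j\ne k$. By the Hodge index theorem the classes of the $I_j$ are proportional and have square zero. So each $I_j$ is isotropic.

By the $\partial\bar\partial$-lemma, $[I_2]-\lambda[I_3]=i\partial\bar\partial h$ as currents, for some $\lambda>0$. The function $h$ is pluriharmonic and nonconstant near $|I_1|$, so $|I_1|$ is a fiber of a fibration. The other $|I_j|$ are disjoint from this fiber, hence contained in fibers, and Lemma \ref{L:ph}(1) applies.
\end{proof}

Semipositive divisors will come from residues. Let $T_i$ be a tubular neighborhood of $D_i$ adapted to $D$. The meridian $\gamma_i$ is central in $\pi_1(T_i-D)$.

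\begin{lemma}\label{L:res}
Let $I=\sum r_jD_j\neq0$ with $r_j\ge0$. Suppose that for each $i$ with $r_i>0$ there is a homomorphism $c:\pi_1(T_i-D)\to\C$ such that, for all $j$, $|c|=r_j$ on the meridians of the components of $D_j\cap T_i$. Then $I$ is semipositive.
\end{lemma}
\begin{proof}
The Gysin sequence gives $c(\gamma_i)[D_i]|_{D_i}+\sum_Zc(\gamma_Z)[Z]=0$ in $H^2(D_i,\C)$. Here $Z$ runs over the components of the intersections $D_i\cap D_j$ with $j\neq i$, and $\gamma_Z$ is the corresponding meridian of $D_j$. Integrating against $\kappa^{n-2}$ gives $r_i|(D_i\cdot D_i)|\le\sum_{j\ne i}r_j(D_j\cdot D_i)$.
\end{proof}

\subsection{Level sets of primitives}

\begin{prop}\label{P:lef}
Let $\alpha$ be a holomorphic $1$-form on $X$ without zeros on $U$, and let $h:\widetilde U\to\R$ be a primitive of $\Re\alpha$. Then either $\alpha$ vanishes on the fibers of a fibration of some modification of $X$, or all level sets of $h$ are connected.
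\end{prop}
\begin{proof}
Assume that there is no such fibration. Let $g_y$ be the local primitive of $\alpha$ vanishing at $y$.

\emph{Step 1: normal form.} The points at which $\alpha$ vanishes on the stratum of $D$ through them form a compact analytic subset of $D$. Local primitives are locally constant on this set. So near each of its connected components there is a primitive $g$ vanishing on that component. Elsewhere $g_y$ is a coordinate transverse to the strata.

Resolve $\{g=0\}\cup D$ by blow-ups over these components. This does not change $U$. Now each $g_y$ is a monomial in coordinates adapted to $D$. Since $\alpha$ has no zeros on $U$, each point $y$ is of one of two types:
\begin{itemize}
\item[(a)] $g_y=z_0\prod z_i^{m_i}$, where $\{z_0=0\}\not\subset D$;
\item[(b)] $g_y=\prod z_i^{m_i}$.
\end{itemize}
In both cases the $z_i$ in the product define components of $D$, and $m_i\ge0$.

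Let $K$ be the union of the components of $D$ on which $\alpha$ vanishes. Points of type (b) lie in $K$, and near such a point $K=\{g_y=0\}$. Every connected component of $K$ contains a point of type (a). Otherwise it would be the zero set of a primitive $g$ defined near it, hence a fiber by Lemma \ref{L:ML}. Then $g$ would be constant on the nearby fibers, contrary to our assumption.

\emph{Step 2: local connectedness.} Call a connected component of a level set of $h$ a \emph{leaf}. Call an open set $V\subset X$ \emph{good} if, in each connected component of the preimage of $V-D$ in $\widetilde U$, points with the same value of $h$ lie on the same leaf. A point is good if it has a good neighborhood. We claim that all points are good.

Let $V$ be a small polydisc centered at $y$. Taking the logarithms $\zeta_i$ of the equations of $D$, we identify the universal covering of $V-D$ with a convex set $\Omega$. Put $\ell=\sum m_i\zeta_i$.

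In type (a), project the set $\{\Re(z_0e^\ell)=c\}\subset\Omega$ along $z_0$. The fibers are segments. The image is given by an inequality $\Re\ell>\text{const}$ (no condition if $c=0$), so it is convex. There is a continuous section $z_0=ce^{-\ell}$. Hence the set is connected and $y$ is good.

In type (b), each fiber of $\ell$ in $\Omega$ is convex, so it maps into a leaf. Suppose that $V$ contains a good point $y'\in K$. Take a small good polydisc $V'$ around $y'$ and a component $\Omega'\subset\Omega$ of the preimage of $V'-D$. Since $g_y(y')=0$, the image $\ell(\Omega')$ contains a half-plane $\{\Re\ell<-R\}$. Every point of $\Omega$ with $\Re\ell<-R$ can thus be joined to $\Omega'$ inside a fiber of $\ell$. It follows that $V\cap\{|g_y|<e^{-R}\}$ is good, and so is $y$.

The good points of $K$ therefore form an open and closed subset of $K$. It meets every connected component by Step 1. The claim follows.

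\emph{Step 3: globalization.} Fix a Riemannian metric on $X$ and a small $\delta>0$ such that all balls of radius $\delta$ are good. For $x\in\widetilde U$ above $\bar x$, let $B_x(r)$ be the component through $x$ of the preimage of $B(\bar x,r)-D$. Nonconstant holomorphic functions are open and $X$ is compact. So there is $\varepsilon>0$ such that $h(B_x(\delta/2))$ contains $(h(x)-\varepsilon,h(x)+\varepsilon)$ for all $x$.

For $|s|<\varepsilon$, let $\Phi_s(x)$ be the leaf containing the points of $B_x(\delta)$ at level $h(x)+s$. If $x'\in B_x(\delta/2)$, then $B_{x'}(\delta/2)\subset B_x(\delta)$. Hence $\Phi_{s'}(x')=\Phi_s(x)$ whenever $h(x')+s'=h(x)+s$ and $|s|,|s'|<\varepsilon$. So $\Phi_s(x)$ depends only on the leaf of $x$, and $\Phi_{s'}\Phi_s=\Phi_{s+s'}$ when $|s|,|s'|,|s+s'|<\varepsilon$.

This defines an action of $\R$ on the set of leaves, and $\Phi_s$ raises $h$ by $s$. The union of the leaves in an orbit is open in $\widetilde U$, so there is only one orbit. Thus each level set is a single leaf.
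\end{proof}

\section{Factorization of representations}

This section proves Theorem \ref{D}. Throughout, $\Gamma=\rho(\pi_1(U))$ is not virtually abelian. We call $\rho$ {\bf quasi-unipotent} if each $\rho(\gamma_i)$ is unipotent or of finite order. In this case, for a small polydisc $V$, the abelian group $\rho(\pi_1(V-D))$ is unipotent or finite. In particular quasi-unipotency is preserved by coverings and blow-ups.

\subsection{Monodromy which is not quasi-unipotent}

\begin{prop}\label{P:nqu}
If $\rho$ is not quasi-unipotent, it factors through a curve.
\end{prop}
\begin{proof}
Let $\exp(\pm2\pi i\lambda_j)$ be the multipliers of $\rho(\gamma_j)$ at its fixed points. Some $\lambda_{j_0}$ is not rational. Choose a $\Q$-linear map $\phi:\C\to\R$ with $\phi(1)=0$ and $\phi(\lambda_{j_0})\neq0$, and put $I=\sum|\phi(\lambda_j)|D_j$.

If $D_i\subset|I|$, then $\rho(\gamma_i)$ is semisimple of infinite order. So $\rho(\pi_1(T_i-D))$ lies in its centralizer, a torus $\C^*$. Applying Lemma \ref{L:res} to $c=\phi(\frac1{2\pi i}\log\rho)$, we see that $I$ is semipositive.

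At each point of $|I|$ the local monodromy group fixes exactly two points of $\Pu$. These glue to an unordered pair of flat sections of the $\Pu$-bundle near $|I|$. Hence each connected component of $|I|$ determines a $\Gamma$-orbit of pairs of points, and the monodromy near that component preserves a pair.

The $\Gamma$-orbit of the fixed pair of $\rho(\gamma_{j_0})$ is infinite, since the stabilizer of a pair is virtually abelian. By Lemma \ref{L:group}, three pairs in this orbit lie in distinct orbits of some finite index normal subgroup $\Gamma'$. On the corresponding covering $X'$, construct the semipositive divisor $I'$ from the same $\phi$. It contains all components of $D'$ dominating $D_{j_0}$, and each of the three pairs occurs along one of them. So $|I'|$ has at least three connected components.

By Lemma \ref{L:three}, these are fibers of a fibration $f'$. Looking at a nearby general fiber, we see that $\rho(N_{f'})$ preserves a pair. It is normal in $\Gamma'$, hence trivial. We conclude by Lemma \ref{L:cover}.
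\end{proof}

\subsection{Affine monodromy}
We need two known results on compact K\"ahler manifolds.

\begin{thm}[\cite{Cam,Del08}]\label{T:GL}
Let $\chi:\pi_1(X)\to\C^*$ have infinite image. If $H^1(\pi_1(X),\C_\chi)\ne0$, then $\chi$ is trivial on the general fiber of some fibration of $X$.
\end{thm}

\begin{lemma}[Deligne]\label{L:fin}
For a fibration $f:X\to C$, every rank one local subsystem of $R^1f_*\C|_{C^\circ}$ has finite monodromy.
\end{lemma}
\begin{proof}
The K\"ahler class polarizes the variation of Hodge structure $R^1f_*\C$. By \cite[1.12--1.13]{Del87}, a rank one subsystem underlies a polarized complex variation, so it is unitary. The same holds for its Galois conjugates. Its monodromy values are algebraic integers, hence roots of unity by Kronecker's theorem.
\end{proof}

\begin{prop}\label{P:aff}
If $\Gamma\subset\Aff$, then $\rho$ factors through a curve.
\end{prop}
\begin{proof}
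The linear part $\chi$ of $\rho$ has infinite image. By Proposition \ref{P:nqu} and Lemma \ref{L:cover}, we may assume that $\rho$ is quasi-unipotent and that the image of $\chi$ is torsion-free. Then $\chi$ is a character of $\pi_1(X)$. We claim that, after a further covering, there is a fibration such that $\chi$ is trivial on the general fiber $F$ and $\rho(\gamma_j)=1$ for every $D_j$ meeting $F$.

If all $\rho(\gamma_j)$ are trivial, then $\rho$ is a nonabelian representation of $\pi_1(X)$. It gives a nonzero class in $H^1(\pi_1(X),\C_\chi)$, and Theorem \ref{T:GL} proves the claim.

Otherwise let $E$ be a connected component of the union of the $D_j$ with $\rho(\gamma_j)\neq1$. For $D_i\subset E$, the group $\rho(\pi_1(T_i-D))$ commutes with a nontrivial translation. So $\chi$ is trivial on $\pi_1(D_i)$.

Write a class of $H^1(X,\R)$ as $[\Re\alpha]$ with $\alpha$ holomorphic. If the class vanishes on each $D_i\subset E$, then the form $\alpha$ vanishes on each of them, so the class vanishes on $E$. Hence $H_1(E,\Q)$ and $\bigoplus H_1(D_i,\Q)$ have the same image in $H_1(X,\Q)$. As the image of $\chi$ is torsion-free, $\chi$ is trivial on $\pi_1(E)$.

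The monodromy near $E$ thus consists of translations. By Lemma \ref{L:res}, $E$ is the support of a semipositive divisor. A surjection from the image of $\chi$ onto $\Z/3\Z$ defines an unramified covering of $X$ in which $E$ has three disjoint copies. By Lemma \ref{L:three} they are fibers of a fibration. The character $\chi$ is trivial on nearby fibers. A component of the boundary which meets the general fiber meets a copy of $E$ without being contained in it, so it has trivial local monodromy. The claim is proved.

The restriction of $\rho$ to $\pi_1(F^\circ)$ is now a class $\tau\in H^1(F,\C)$. For $\gamma\in\pi_1(F^\circ)$ and a loop $\delta$ in $U$ over $C^\circ$, we have $\tau(\delta\gamma\delta^{-1})=\chi(\delta)\tau(\gamma)$. If $\tau\neq0$, it spans a rank one subsystem of $R^1f_*\C$ with infinite monodromy, contradicting Lemma \ref{L:fin}. So $\tau=0$. (A similar argument on the fiber appears in \cite[Section 8]{CLPT}.)
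\end{proof}

\subsection{Pluriharmonic maps}
Let $\mathcal Z$ be either hyperbolic $3$-space, with the action of $\PSL$, or the Bruhat--Tits tree of $\mathrm{SL}(2,K)$, where $K$ is a finite extension of $\Q_p$.

\begin{thm}[{\cite[\S\S2--3]{Cor}, \cite[\S\S6--7]{GS}}]\label{T:harm}
Let $M$ be a complete K\"ahler manifold and $\rho$ a Zariski dense representation of $\pi_1(M)$ in $\PSL$, respectively in $\mathrm{PSL}(2,K)$. If there is an equivariant Lipschitz map $\widetilde M\to\mathcal Z$ of finite energy, then there is an equivariant harmonic map $u$ of finite energy, and $u$ is pluriharmonic.

For the tree this means the following. The map $u$ is locally Lipschitz. Outside a closed set of Hausdorff codimension at least two, each point is \emph{regular}: it has a neighborhood which $u$ maps into a line. At regular points $\partial\bar\partial u=0$.
\end{thm}

We give $U$ a K\"ahler metric of Poincar\'e type. It is complete and has finite volume. Near a point where $D=\{z_1\cdots z_l=0\}$, it is quasi-isometric to
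\[
\sum_{i\le l}\frac{|dz_i|^2}{|z_i|^2\log^2|z_i|}+\sum_{j>l}|dz_j|^2 .
\]

\begin{lemma}\label{L:init}
If $\rho$ is quasi-unipotent, there is an equivariant Lipschitz map $\widetilde U\to\mathcal Z$ of finite energy.
\end{lemma}
\begin{proof}
Cover $X$ by finitely many small polydiscs $V_a$. We define an equivariant map $u_a$ on the preimage of $V_a-D$.

If the local monodromy group fixes a point of $\mathcal Z$, we take $u_a$ locally constant. This is always possible for the tree, since finitely generated unipotent groups are bounded. In the remaining case the meridians act on the upper half-space $\C\times\R_{>0}$ by translations $w\mapsto w+r_i$, not all trivial. We put
\[
u_a=\Big(\frac1{2\pi i}\sum r_i\log z_i,\ -\sum_{r_i\ne0}\log|z_i|\Big).
\]
This map is Lipschitz for the Poincar\'e metric.

The distance $d(u_a,u_b)$ is bounded near each point $x\in V_a\cap V_b$. Indeed, if no meridian at $x$ acts on hyperbolic space as a nontrivial unipotent, both maps extend continuously at $x$. Otherwise both are written in half-spaces with the same point at infinity. After a similarity, their first coordinates differ by a bounded function and their heights have bounded ratio.

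Take a smooth partition of unity $(\psi_a)$ on $X$. The gradients of the $\psi_a$ are bounded for the Poincar\'e metric. So the barycenter of the points $u_a$ with weights $\psi_a$ is an equivariant Lipschitz map. Its energy is finite because the volume is.
\end{proof}

\subsection{Non-integral monodromy}

\begin{prop}\label{P:int}
If $\rho$ is Zariski dense and some $\tr\Ad\rho(\gamma)$ is not an algebraic integer, then $\rho$ factors through a curve.
\end{prop}
\begin{proof}
By Proposition \ref{P:nqu} we may assume that $\rho$ is quasi-unipotent. The entries of $\Gamma$ lie in a finitely generated field. Since $\Q_p$ has infinite transcendence degree, this field embeds in some $p$-adic field $K$ in such a way that $|\tr\Ad\rho(\gamma)|>1$. Then $\rho(\gamma)$ acts on the tree $\mathcal Z$ as a hyperbolic isometry. Let $u$ be the map given by Lemma \ref{L:init} and Theorem \ref{T:harm}. It is not constant.

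At regular points, $\omega=2\partial u$ is a holomorphic $1$-form defined up to sign. Its square $q$ is locally bounded and the singular set has codimension at least two. So $q$ extends to a nonzero holomorphic section of $\mathrm{Sym}^2\Omega^1_U$.

Near a point of $D$ write $\omega=\sum_{i\le l}\omega_i\,dz_i/z_i+\sum_{j>l}\omega_j\,dz_j$. The squares of the coefficients are holomorphic off $D$. Finiteness of the energy says that the functions $|\omega_i|^2\log^2|z_i|$ and $|\omega_j|^2$ are integrable for the Poincar\'e volume. Their Laurent expansions then show that all these squares are holomorphic across $D$, and that
\begin{equation}\label{E:bound}
|\omega_i|^2=O(|z_i|)\qquad(i\le l).
\end{equation}
In particular $q$ extends to a section of $\mathrm{Sym}^2\Omega^1_X(\log D)$.

Remove the zeros of $q$ from $U$ and pass to the covering of degree at most two on which $\omega$ becomes a single-valued form $\alpha$. Compactify it as $U'\subset X'$, with $\pi:X'\to X$. The coefficients of $\omega$ pull back to bounded, hence holomorphic, functions on open subsets of $X'$. By \eqref{E:bound}, $\pi^*\omega_i$ vanishes along the poles of $\pi^*(dz_i/z_i)$, which are simple. So $\alpha$ is holomorphic on $X'$. It has no zeros on $U'$. Let $h$ be a primitive of $\Re\alpha$ on $\widetilde U'$, and let $\Gamma'=\rho(\pi_1(U'))$.

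In a small box where $h$ is a coordinate, the derivative of $u$ along the levels of $h$ vanishes almost everywhere. So $u=\varphi\circ h$ in the box. The singular set of $u$ in the box is then a union of level hypersurfaces, hence empty. As $du=\pm dh$, the map $\varphi$ is a local isometry.

If the level sets of $h$ were connected, we would have $u=\varphi\circ h$ globally, with $\varphi$ a geodesic. Then $\Gamma'$ would preserve a line, contradicting Zariski density. By Proposition \ref{P:lef}, $\alpha$ therefore vanishes on the fibers of a fibration $f'$, and $u$ is constant on each lift of a general fiber.

So the normal subgroup $\rho(N_{f'})$ of $\Gamma'$ fixes a point of $\mathcal Z$. Its fixed set is a $\Gamma'$-invariant subtree, which contains the axes of all hyperbolic elements of $\Gamma'$. By Zariski density these axes have at least three ends. Hence $\rho(N_{f'})$ fixes three points of $\Pu(K)$ and is trivial. We conclude by Lemma \ref{L:cover}.
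\end{proof}

\subsection{Integral monodromy}

\begin{prop}\label{P:vhs}
Suppose that $\rho$ is Zariski dense and does not factor through a curve. Up to conjugacy, either $\Gamma\subset\mathrm{PSU}(2)$, or $\Gamma\subset\mathrm{PSL}(2,\R)$ and there is a nonconstant equivariant holomorphic map $\widetilde U\to\mathbb H$.
\end{prop}
\begin{proof}
By Proposition \ref{P:nqu}, $\rho$ is quasi-unipotent. So there is an equivariant pluriharmonic map $u$ of finite energy to hyperbolic $3$-space $\mathcal Z$.

Such a harmonic map is unique. Indeed, let $u'$ be another one and put $v=d(u,u')$. The functions $v$ and $\sqrt{1+v^2}$ are subharmonic on $U$, with gradients in $L^2$. Since $U$ is complete of finite volume, integration by parts against cut-off functions shows that both are harmonic. So $v$ is constant. If $v\neq0$, strict negativity of the curvature forces the image of $u$ into a $\Gamma$-invariant geodesic, which is impossible.

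If $u$ is constant we are in the first case, so assume it is not. We use Simpson's circle action \cite{Sim92}. Identify the flat Lie algebra bundle of $\rho$ with $u^*T\mathcal Z\otimes\C$. Its connection is $\nabla^u+\theta+\bar\theta$, where $\nabla^u$ is the metric connection and $\theta=\partial u$ acts through the bracket. Since $u$ is pluriharmonic, the connections
\[
\nabla_t=\nabla^u+t\theta+\bar t\bar\theta,\qquad|t|=1,
\]
are flat, and the same metric is harmonic for them, with the same energy. Their monodromies $\rho_t$ depend real-analytically on $t$. They are Zariski dense for $t$ near $1$, because density amounts to irreducibility on the seven-dimensional irreducible representation of $\PSL$.

Suppose that some function $t\mapsto\tr\Ad\rho_t(\gamma)$ is nonconstant. Its value is then transcendental for all but countably many $t$. By Proposition \ref{P:int}, uncountably many $\rho_t$ factor through curves. Each of them kills a subgroup $N_f$, and $\pi_1(U)$ has only countably many finitely generated subgroups. So one $N_f$ is killed by infinitely many $\rho_t$. By analyticity it is killed by $\rho$, a contradiction.

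Thus the irreducible representations $\Ad\rho_t$, for $t$ near $1$, have the same character. The intertwiners preserve the Killing form up to a scalar, so the $\rho_t$ are conjugate in $\PSL$. Fix such a $t\neq\pm1$. By uniqueness of the harmonic map, the isomorphism between $\nabla_1$ and $\nabla_t$ preserves the metric. It is therefore a $\nabla^u$-parallel rotation $A$ of $u^*T\mathcal Z$ with $A\theta=t\theta$.

The plane field orthogonal to the axis of $A$ is parallel and contains the image of $du$. The $t$-eigenline of $A$ gives it a complex structure for which $du$ is complex linear. Hence $u$ maps holomorphically into a totally geodesic plane, and $\Gamma$ preserves this plane and its orientation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $\rho$ does not factor through a curve. By Propositions \ref{P:aff} and \ref{P:int}, it is Zariski dense and the traces of $\Ad\Gamma$ are algebraic integers. They generate a number field $k$, as $\Gamma$ is finitely generated. By Vinberg's theorem \cite{Vin}, there is a $k$-form $G$ of $\mathrm{PGL}_2$ such that $\Gamma\subset G(k)$ and $\Gamma$ preserves an $\O_k$-lattice in the Lie algebra of $G$.

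For each embedding $\iota:k\to\C$, the representation $\iota\circ\rho$ is Zariski dense and has the same kernel as $\rho$. So Proposition \ref{P:vhs} applies to it. It follows that $k$ is totally real. Moreover $G^\iota(\R)$ is the real form given by that proposition, since a Zariski dense group preserves at most one real form of $\mathfrak{sl}_2$.

Let $d$ be the number of noncompact places. Let $\Lambda$ be the group of elements of $G(k)$ which preserve the lattice and lie in $\mathrm{PSL}(2,\R)$ at these places. It contains the infinite group $\Gamma$, so $d\ge1$. The product of the $d$ holomorphic maps given by Proposition \ref{P:vhs} is a nonconstant map $\widetilde U\to\mathbb H^d$, equivariant for $\pi_1(U)\to\Lambda$.
\end{proof}

\section{Irregular singularities}\label{S:irr}

\begin{thm}\label{T:irr}
Let $(P,\H)$ be a Riccati foliation over a compact K\"ahler manifold which is not regular. Then either $\g$ has a nonzero flat meromorphic section on a covering of degree at most two, or $(P,\H)$ factors through a curve.
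\end{thm}

\subsection{Local structure}
Let $\widehat X\to X$ be the real oriented blow-up along the components of $D$. It is a compact manifold with corners whose interior is $U$. Local systems on $U$ extend to it.

We use the following theorem. The existence of good formal structures after blowing up is, for complex analytic varieties, the main application in \cite{Ked}. The convergence of the exponential factors and the lifting to $\widehat X$ are due to Majima, Sabbah and Mochizuki; see \cite[Chapters 11--12]{Sab} and \cite{Moc}.

\begin{thm}\label{T:good}
Consider a flat meromorphic connection on a compact complex manifold. After a modification, $D$ has simple normal crossings and the following holds at each $x\in D$. On a local covering $z_i=w_i^e$ ramified along $D$, there are finitely many meromorphic functions $a$, the irregular values, such that:
\begin{enumerate}
\item each $a$ is zero, or a unit times a nonconstant monomial in the $w_i^{-1}$;
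\item near each point of $\widehat X$ over $x$, the connection is isomorphic to a sum $\bigoplus(d-da)\otimes R_a$ with $R_a$ regular, through a transformation which has moderate growth together with its inverse.
\end{enumerate}
The irregular values and the ranks of the $R_a$ are unique modulo holomorphic functions. They restrict to the corresponding data at nearby points.
\end{thm}

Apply this to $\g$. These properties persist on every covering $X'\to X$. Since $\g$ is self-dual of rank three, its irregular values at $x$ are all zero, or are $0,a,-a$, each with rank one.

In the second case, the deck group of the local covering sends $a$ to $\pm a$ modulo holomorphic functions. After averaging, it sends $a$ to $\pm a$ exactly. So $A=a^2$ is meromorphic on a polydisc in $X$, and in suitable coordinates $A=\prod z_i^{-k_i}$. Two such functions $A_j,A_k$, defined on polydiscs $V_j,V_k$, have square roots which agree up to sign and a bounded function. Hence
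\begin{equation}\label{E:ratio}
A_j/A_k=1+O(|A_k|^{-1/2})
\end{equation}
near their poles. The poles of the $A_j$ thus define an effective divisor $I$, which is nonzero because $\H$ is not regular. By \eqref{E:ratio}, $\O_X(I)$ is trivial on $|I|$. So $I$ is isotropic.

Let $B\subset\widehat X$ be the preimage of $|I|$. By \eqref{E:ratio}, the functions $\arg A_j$ glue to a map $\vartheta:B\to\R/2\pi\Z$.

This map is a locally trivial fibration. Indeed, on $V_j$ choose $i$ with $k_i>0$ and consider the vector field $-k_i^{-1}\partial/\partial\arg z_i$. It lifts to $\widehat X$, is tangent to all faces, and has derivative $1$ on $\vartheta$. Gluing these fields by a partition of unity on $X$ gives a flow on $B$ along which $\vartheta$ has unit speed.

Put $B^*=B-\vartheta^{-1}(\pi)$. Near a point of $B^*$, one of $e^{a},e^{-a}$ is bounded and the other has non-moderate growth. So the flat sections of moderate growth form a two-dimensional subalgebra of $\mathfrak{sl}_2$, that is, a Borel subalgebra. This defines a locally constant section $\ell$ of the flat $\Pu$-bundle over $B^*$. Near a point of $\vartheta^{-1}(\pi)$, the values of $\ell$ on the two sides are distinct. Their intersection is the line given by $R_0$, whose sections have moderate growth at that point.

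Trivialize the flat bundle on the universal covering of $\widehat X$, and let $\Sigma\subset\Pu$ be the set of values of $\ell$. It is $\Gamma$-invariant and has at least two elements.

\subsection{Counting sectors}

\begin{lemma}\label{L:sectors}
If $B^*$ has at least three connected components, then the connected components of $|I|$ are fibers of a fibration.
\end{lemma}
\begin{proof}
By Lemma \ref{L:ph}(1) it suffices to show that one of them is a fiber. If $|I|$ has three or more connected components, Lemma \ref{L:three} does this. So assume that it has at most two.

Let $I_1$ be a connected component of $I$ and $B_1$ the connected part of $B$ above it. Let $\nu$ be the number of components of $B_1\cap B^*$. Since $\vartheta$ is a fibration, $\nu$ is the index of $\vartheta_*\pi_1(B_1)$ in $\Z$. So $\vartheta=\nu\vartheta_1$ for a continuous map $\vartheta_1:B_1\to\R/2\pi\Z$. This map selects on each $V_j$ centered on $|I_1|$ a single-valued meromorphic root $b_j=A_j^{1/\nu}$, with $b_j/b_k\to1$ along $|I_1|$. By \eqref{E:ratio},
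\[
b_j-b_k=O(|A_k|^{1/\nu-1/2}).
\]
Thus $b_j-b_k$ is holomorphic if $\nu\ge2$, and it vanishes on $|I_1|$ if $\nu\ge3$.

Suppose $\nu\geq2$, and put $b_j=0$ on polydiscs disjoint from $|I_1|$. The differences $b_j-b_k$ define a class in $H^1(X,\O_X)$. By Hodge theory it is represented by the conjugate of a holomorphic $1$-form $\beta$. So there are local primitives $c_j$ of $\beta$ and holomorphic functions $e_j$ such that
\[
h=b_j-\bar c_j-e_j
\]
is a well-defined function on $X-|I_1|$. It is pluriharmonic and nonconstant.

If $|I|$ has two connected components, we can choose $I_1$ with $\nu\ge2$. Then $h$ is pluriharmonic near the other component, which is a fiber by Lemma \ref{L:ph}(2).

If $|I|$ is connected, then $\nu\ge3$. The functions $h-b_j=-\bar c_j-e_j$ now agree on $|I|$. They define a pluriharmonic, hence constant, function on each irreducible component of $|I|$. Taking $\bar\partial$, we see that $\beta$ vanishes on each of these components. So $\beta$ has a primitive near $|I|$. If $\beta\neq0$, we apply Lemma \ref{L:ph}(2) to this primitive. If $\beta=0$, then $1/h$ is holomorphic near $|I|$, and we apply the lemma to $1/h$.
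\end{proof}

\subsection{Proof of Theorem \ref{T:irr}}
Suppose first that $\Sigma$ has two elements. The two Borel subalgebras meet in a line, on which $\Gamma$ acts by $\pm1$. The flat sections in this line have moderate growth at the points of $B^*$, since they belong to $\ell$. They also have moderate growth at the points of $\vartheta^{-1}(\pi)$, where the line is the one given by $R_0$. At the other boundary points of $\widehat X$, all flat sections have moderate growth. So we get a nonzero flat meromorphic section of $\g$ on a covering of degree at most two.

Suppose now that $\Sigma$ has at least three elements. By Lemma \ref{L:group}, three of them lie in distinct orbits of a finite index normal subgroup $\Gamma'$. On the corresponding covering $p:X'\to X$ the divisor $I'$ is $p^*I$. Each connected component of $B'^*$ accounts for a single $\Gamma'$-orbit in $\Sigma$, and all orbits occur. So Lemma \ref{L:sectors} applies on $X'$.

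It provides a morphism $\varphi':X'\to\Pu$ with $\varphi'^{-1}(\infty)=|I'|$. The product of the values of $\varphi'$ over the fibers of $p$ is a holomorphic function on $X-|I|$ which tends to infinity along $|I|$. Its Stein factorization is a fibration $f:X\to C$ having the connected components of $|I|$ as fibers. In particular $\H$ is regular along the components of $D$ which dominate $C$. By Proposition \ref{P:descent}, it remains to show that $\rho(N_f)=1$.

Let $y\in B$ be a point with $\vartheta(y)=0$, lying above a connected component $I_1$ of $I$. Let $t$ be a local coordinate on $C$ centered at $f(I_1)$, seen as a function on $X$. The intersection matrix of the components of a connected fiber has a one-dimensional kernel (Zariski's lemma). So $I_1$ and $\mathrm{div}\,t$ are proportional, and the $A_j^rt^s$ are units for some positive integers $r,s$. By \eqref{E:ratio} their restrictions to $|I_1|$ glue, hence are constant. Therefore $r\vartheta+s\arg t$ is constant on $B_1$.

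Extend $\vartheta$ continuously to a neighborhood of $B_1$. Extend $\ell$ to a flat section over a neighborhood $W$ of the compact set $B_1\cap\vartheta^{-1}(0)$. Take points $x_m\in U$ tending to $y$ and lying on general fibers $F_m$. On $F_m^\circ$ the function $\arg t$ is constant, and this constant tends to $\arg t(y)$. So $r\vartheta\to0$ uniformly on $F^\circ_m$. As $F_m^\circ$ is connected and $\vartheta(x_m)\to0$, also $\vartheta\to0$ uniformly. Hence $F_m^\circ\subset W$ for large $m$, and the monodromy along $F_m^\circ$ fixes $\ell(y)$.

Every component of $B^*$ contains such a point $y$, and $\rho(N_f)$ is normal in $\Gamma$. So $\rho(N_f)$ fixes every point of $\Sigma$. Having three fixed points, it is trivial. \qed

\section{Proof of Theorem \ref{C}}

Let $\tau\ne0$ be a flat meromorphic section of $\g$, and let $\Omega$ be the meromorphic $1$-form which defines $\H$ and satisfies $\Omega(\tau)=1$. In a local flat trivialization, $\tau=Q(z)\partial_z$ with $Q$ a polynomial with constant coefficients. Then
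\begin{equation}\label{E:closed}
\Omega=dz/Q(z),
\end{equation}
which is closed. This justifies the second sentence of assertion (1).

If $\H$ is not regular, Theorem \ref{T:irr} gives (1) or (2). Assume from now on that $\H$ is regular.

If $\Gamma$ is virtually abelian, the identity component of its Zariski closure centralizes a nonzero element of $\mathfrak{sl}_2$. So $\g$ has a nonzero single-valued flat section on a Galois covering. It is meromorphic by regularity, and (1) holds.

Otherwise we apply Theorem \ref{D}. If $\rho$ factors through a curve, Proposition \ref{P:descent} gives (2). In the remaining case we have a nonconstant map $\widetilde U\to\mathbb H^d$, equivariant for a homomorphism $\pi_1(U)\to\Lambda$. It induces a holomorphic map $P|_U\to\Lambda\backslash(\mathbb H^d\times\Pu)$ compatible with the foliations. Nontrivial elements of $\Lambda$ have isolated fixed points in $\mathbb H^d$. So over a general point of $U$ this map avoids the orbifold locus and is an isomorphism on fibers.

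It remains to see that the map is meromorphic. Take $\Lambda'$ as in Section \ref{S:shimura}, and let $U'$ be the corresponding covering. By Borel's extension theorem \cite{Bor}, the map $U'\to\Lambda'\backslash\mathbb H^d$ extends holomorphically from $X'$ to the Baily--Borel compactification. After blowing up $X'$, it lifts to a smooth compactification with normal crossing boundary. On $X'$, the pull-backs of $\H$ and of the tautological foliation are both regular. So the flat isomorphism between them over $U'$ is meromorphic. Passing to the quotient, we obtain a meromorphic map $P\dashrightarrow P_\Lambda$, and (3) holds. \qed

\section{Proof of Theorem \ref{A}}

Write $\F=\sigma^*\H$ and apply Theorem \ref{C}. In a local flat trivialization, $\sigma$ is a nonconstant function. So in case (1) the form \eqref{E:closed} restricts on $\sigma$ to a nonzero closed meromorphic $1$-form defining $p^*\F$. In cases (2) and (3), we compose $\sigma$ with the map from $P$ to $C\times\Pu$ or to $P_\Lambda$. This proves the first part.

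Now let $\F$ be transversely affine, so that $\H$ has an invariant section $\sigma_\infty$. The monodromy is then not Zariski dense, and the proof of Theorem \ref{C} ends in case (1) or (2).

In case (2), $\sigma_\infty$ gives a meromorphic map $X\dashrightarrow C\times\Pu$ over $C$ which is tangent to $\mathcal R$. Since $\mathcal R$ is transverse to the general ruling, this map is constant on the general fiber of $X\dashrightarrow C$. Its image is an invariant section of $\mathcal R$, so $\mathcal R$ is transversely affine.

In case (1), let $\tau\ne0$ be a flat meromorphic section of $\g$ on a Galois covering $Y$ with group $G$. The section $\sigma_\infty$ determines flat subbundles $\mathfrak n\subset\mathfrak b\subset\g$, namely a Borel subalgebra and its nilradical. The connection on $\mathfrak b/\mathfrak n$ is trivial, and $\g/\mathfrak b\simeq\mathfrak n^*$.

If $\mathfrak n$ has a nonzero flat meromorphic section on $Y$, then $G$ acts on it through a character. The section descends to the quotient of $Y$ by the kernel of this character, which is a cyclic covering of $X$. If $\mathfrak n$ has no such section, neither has $\g/\mathfrak b$. Then $\tau$ is a section of $\mathfrak b$ with constant image in $\mathfrak b/\mathfrak n$. For $g\in G$, the difference $g^*\tau-\tau$ is a flat section of $\mathfrak n$, hence zero. So $\tau$ descends to $X$. In both cases (1) holds with a cyclic group. \qed

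\section{Proof of Corollary \ref{B}}

In cases (2) and (3) of Theorem \ref{A}, the foliation $\F$ is a pull-back by a nonconstant meromorphic map to a projective variety. Every such map factors through the algebraic reduction $X\dashrightarrow X_{\mathrm{alg}}$. So $\F$ is the pull-back of a foliation on $X_{\mathrm{alg}}$, and $\dim X_{\mathrm{alg}}\ge1$. If $X_{\mathrm{alg}}$ is a curve, then $\F$ is defined by the differential of a meromorphic function, and (1) holds. \qed

\end{document}
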